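\documentclass{amsart}
\usepackage{amssymb, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title[Closed walks on random regular graphs]{Closed walks, edge eigenvectors and the reconstruction of random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the problem of recovering a graph from its eigenvalues and angles or, equivalently, from the numbers of closed walks at its vertices. We prove that, for each fixed $d\ge 3$, almost every $d$-regular graph on $n$ vertices can be recovered in this way, and that walks of length at most $n^{1/3+o(1)}$ already suffice. It follows that almost every $d$-regular graph is determined by the spectra of its vertex-deleted subgraphs. The main step is to show that no sparse integer vector is nearly orthogonal to many eigenvectors at the spectral edge.
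\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple graph on $\{1,\dots,n\}$ with adjacency matrix $A$, eigenvalues $\lambda_1\ge\dots\ge\lambda_n$ and real orthonormal eigenvectors $x_1,\dots,x_n$. Each vertex $v$ carries the measure $\mu_v=\sum_j x_j(v)^2\delta_{\lambda_j}$, whose moments count closed walks:
\begin{equation}\label{eq: moments}
\int t^\ell\,d\mu_v(t)=(A^\ell)_{vv}.
\end{equation}
The square roots of the masses of $\mu_v$ are the \emph{angles} of $G$ at $v$, and vertices with the same measure are \emph{cospectral}. The graph is \emph{determined by its eigenvalues and angles} if the multiset $\{\mu_v\}$ determines it up to isomorphism.

Whether almost all graphs are determined by their eigenvalues alone is a long-standing question \cite{vDH}. Angles were studied by Cvetkovi\'c and his coauthors as a natural way to strengthen the spectrum \cite{CRS}. Arvind, Fuhlbr\"uck, K\"obler and Verbitsky \cite{AFKV} proved that almost all graphs are determined by an invariant of F\"urer \cite{Furer} which also records the off-diagonal entries of the eigenprojections, and they asked whether eigenvalues and angles are enough. Fuhlbr\"uck, K\"obler, Verbitsky and Zhukovskii \cite{FKVZ} showed that almost all graphs have no cospectral vertices. Recently Xiang \cite{Xiang} proved that almost all graphs are determined by their own spectrum together with that of their complement.

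These theorems concern $G(n,1/2)$, and they do not cover regular graphs. The argument of \cite{AFKV} needs the vectors $A^\ell\one$ to span the whole space, whereas in a regular graph they span a line. Similarly, the spectrum of the complement of a regular graph carries no new information. Random regular graphs can be identified by combinatorial means \cite{Bollobas,IMMPTZ}, but to our knowledge it was not known whether they are determined by their eigenvalues and angles. We prove that they are, and that only a small part of this data is needed.

Fix $d\ge3$ and let $G_{n,d}$ be a uniformly random $d$-regular graph on $\{1,\dots,n\}$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$ with $dn$ even.

\begin{theorem}\label{main 1}
Fix $d\ge3$ and $\delta>0$. With high probability $G=G_{n,d}$ has the following property. If $H$ is any graph on the same vertex set whose adjacency matrix $B$ satisfies
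\begin{equation}\label{eq: same counts}
(B^\ell)_{vv}=(A^\ell)_{vv}\qquad\text{for all $v$ and all }\ell\le n^{1/3+\delta},
\end{equation}
then $H=G$.
\end{theorem}

The purely spectral consequences are as follows.

\begin{theorem}\label{main 2}
Fix $d\ge3$. With high probability $G=G_{n,d}$
\begin{enumerate}
\item is determined by its eigenvalues and angles;
\item is determined up to isomorphism by the multiset of characteristic polynomials of the graphs $G-v$; and
\item has no pair of cospectral vertices.
\end{enumerate}
\end{theorem}

The counts in \eqref{eq: same counts} reveal $|x_i(v)|$ very accurately when $\lambda_i$ is one of the largest nontrivial eigenvalues, but they do not reveal the signs. A wrong neighborhood in $H$ turns the eigenvalue equation into a short signed linear relation among the entries of $x_i$. Our main technical result says that such a relation cannot be shared by many eigenvectors.

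\begin{theorem}\label{main 3}
Fix $d\ge3$ and $s\ge1$. There are constants $k$ and $D$, depending only on $d$ and $s$, such that for each fixed $K$ the following holds with high probability for $G_{n,d}$. For every nonzero $\xi\in\Z^n$ with $\|\xi\|_1\le s$, fewer than $k$ indices $i\in\{2,\dots,K\}$ satisfy
\[
|\langle\xi,x_i\rangle|\le n^{-D}.
\]
\end{theorem}

The closest earlier result is due to He, Huang and Yau \cite{HHY}, who proved that edge eigenvectors converge locally to Gaussian waves. Convergence in law does not survive a union bound over the roughly $n^s$ possible vectors $\xi$, so we need a much smaller failure probability. Like \cite{HHY}, we use the local resampling of Bauerschmidt, Huang and Yau \cite{BHY}. We show that resampling $n^{c}$ edges moves the numbers $\langle\xi,x_i\rangle$ by a sum of independent random vectors. Each additional eigenvector then improves the probability by a fixed power of $n$. The spectral estimates that make this possible are those of Huang and Yau \cite{HY} and of Huang, McKenzie and Yau \cite{HMY}.

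\begin{remark}
We do not show that $G_{n,d}$ is determined by its spectrum alone. The exponent $1/3$ is the one at which polynomials begin to separate individual eigenvalues at the edge, and we do not know whether it can be lowered.
\end{remark}

\subsection*{Organization of the paper}
Section \ref{sec typical} collects the results we quote. In Section \ref{sec walks} we deduce Theorems \ref{main 1} and \ref{main 2} from Theorem \ref{main 3}, which is proved in Section \ref{sec sparse}.

\section{Typical regular graphs}\label{sec typical}

Put $q=d-1$, $m=q^{-1/2}$ and $\lambda_*=2\sqrt q$. Throughout, $n$ is large, and $C$ denotes a constant independent of $n$ and of the graph. We use the following facts about $G_{n,d}$.

\smallskip
\noindent\emph{Rigidity} \cite[Theorem 1.1]{HMY}. For each $\eps>0$, with high probability $|\lambda_j-\gamma_j|\le n^{-2/3+\eps}$ for $2\le j\le n$. Here $\gamma_j\in[-\lambda_*,\lambda_*]$ are the quantiles of the Kesten--McKay law, and $\lambda_*-\gamma_j\asymp(j/n)^{2/3}$.

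\smallskip
\noindent\emph{Edge universality} \cite[Theorem 1.2]{HMY}. For fixed $K$, the vector $n^{2/3}(\lambda_i-\lambda_*)_{2\le i\le K}$ converges in law to a constant multiple of the $K-1$ largest points of the Airy$_1$ process. These points are almost surely distinct and nonzero.

\smallskip
\noindent\emph{Delocalization} \cite{HY}. With high probability every unit eigenvector has sup norm at most $(\log n)^{C}n^{-1/2}$.

\smallskip
\noindent\emph{Local law} \cite[Theorem 4.2]{HY}; see also \cite[Section 2]{HMY}. There are $0<c\le1/100$ and $b>0$, depending only on $d$, with the following property. Let $R=\lfloor c\log_q n\rfloor$. For vertices $u,v$, let $\Gamma_{uv}$ be the infinite $d$-regular graph obtained by attaching trees to the $R$-neighborhood of $\{u,v\}$. Then, with high probability,
\begin{equation}\label{eq: local law}
\bigl|(z-A)^{-1}_{uv}-(z-A_{\Gamma_{uv}})^{-1}_{uv}\bigr|\le n^{-b}
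\quad\text{for all $u,v$, where }z=\lambda_*+\mathrm i\,n^{-1/2}.
\end{equation}

We fix $c$, $R$ and $b$, decreasing $b$ so that $b\le c/2$. In particular $b\le1/200$ and $m^R\le Cn^{-b}$.

Given $K$ and $0<\eps\le b/100$, call a simple $d$-regular graph \emph{typical} if it satisfies \eqref{eq: local law} and the following conditions.
\begin{itemize}
\item[(T1)] Every ball of radius $10R$ contains at most one cycle, and at most $\sqrt n$ of these balls contain a cycle.
\item[(T2)] Every unit eigenvector has sup norm at most $n^{-1/2+\eps}$.
\item[(T3)] $|\lambda_j|\le\lambda_*+n^{-2/3+\eps}$ for $j\ge2$, and $\#\{j:\lambda_j\ge\lambda_*-\kappa\}\le C_0n\kappa^{3/2}$ for all $\kappa\ge n^{-1/2}$.
\item[(T4)] For $2\le i\le K$ and all $j\ne i$,
\[
n^{-1}\le|\lambda_i-\lambda_*|\le n^{-2/3+\eps},\qquad|\lambda_i-\lambda_j|\ge n^{-2/3-\eps}.
\]
\end{itemize}
For a suitable $C_0=C_0(d)$, the graph $G_{n,d}$ is typical with high probability. Indeed, (T2), (T3) and (T4) follow from delocalization, rigidity and edge universality respectively. The first part of (T1) is \cite[Lemma 2.1]{LS}. The second follows from Markov's inequality, since the expected number of such balls is $O(q^{20R})=O(n^{1/5})$.

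\section{Closed walks of sublinear length determine the graph}\label{sec walks}

By \eqref{eq: moments}, the closed walks at $v$ of length at most $L$ determine the integral against $\mu_v$ of every polynomial of degree at most $L$. This is how cospectrality is tested in \cite{GS} and \cite[Section 2]{KWX}. We apply it to a polynomial that isolates one eigenvalue. Put $J=\lceil n^\eps\rceil$ and $\gamma=2^{-J}$, so that $\gamma$ is smaller than any power of $n$.

\begin{lemma}\label{lem: filter}
Let $G$ be typical and $2\le i\le K$. Suppose that $H$ satisfies $(B^\ell)_{vv}=(A^\ell)_{vv}$ for all $v$ and all $\ell\le n^{1/3+4\eps}$. Then $B$ has a unit eigenvector $y_i$ with eigenvalue $\lambda_i+O(\gamma)$ such that $|y_i(v)|=|x_i(v)|+O(\gamma)$ for all $v$.
\end{lemma}

\begin{proof}
Let $\Lambda=\lambda_*+n^{-2/3+\eps}$ and write $\lambda_j=\Lambda\cos\theta_j$ with $\theta_j\in[0,\pi]$, for $j\ge2$. By (T4), $\theta_i\le Cn^{-1/3+\eps/2}$. Since
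\[
|\cos\theta_i-\cos\theta_j|\le|\theta_i-\theta_j|\max(\theta_i,\theta_j),
\]
(T4) also gives $|\theta_j-\theta_i|\ge n^{-1/3-3\eps/2}/C$ for $j\ne i$. The same lower bound then holds for the distance from $\theta_j+\theta_i$ to $2\pi\Z$. With $M=\lceil n^{1/3+2\eps}\rceil$, set
\[
F(\theta)=\Bigl(\frac1{2M+1}\sum_{|\ell|\le M}e^{\mathrm i\ell\theta}\Bigr)^{2J}.
\]
Then $F\ge0$, $F(0)=1$, and $F(\theta_j\pm\theta_i)\le4^{-J}$ for $j\ge2$, $j\neq i$. The formula $p_0(\Lambda\cos\theta)=F(\theta-\theta_i)+F(\theta+\theta_i)$ defines a polynomial of degree at most $2MJ$ with $p_0(\lambda_i)\ge1$. Let
\[
p(t)=\frac{(d-t)\,p_0(t)}{(d-\lambda_i)\,p_0(\lambda_i)}.
\]
We have $p(\lambda_i)=1$, $\sum_{j\ne i}p(\lambda_j)^2\le\gamma^2$ and $4\deg p\le n^{1/3+4\eps}$.

The matrices $f(A)$ and $f(B)$ have the same diagonal whenever $\deg f\le4\deg p$. Hence the positive semidefinite matrix $Q=p(B)^2$ satisfies
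\begin{gather*}
\tr Q=1+O(\gamma^2),\qquad\tr Q^2=1+O(\gamma^2),\\
Q_{vv}=x_i(v)^2+O(\gamma^2),\qquad\tr\,(B-\lambda_i)^2Q=O(\gamma^2).
\end{gather*}
Its largest eigenvalue lies between $\tr Q^2/\tr Q$ and $\tr Q$. So that eigenvalue is $1+O(\gamma^2)$, and the others sum to $O(\gamma^2)$. Let $y_i$ be a unit eigenvector of $B$ belonging to this largest eigenvalue of $Q$. The third relation gives $y_i(v)^2=x_i(v)^2+O(\gamma^2)$, and the fourth shows that the eigenvalue of $B$ at $y_i$ is $\lambda_i+O(\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 1}]
Take $k$ and $D$ from Theorem \ref{main 3} with $s=2d$. Let $K=2^dk+1$ and $\eps=\min(b/100,\delta/4)$. We may assume that $G$ is typical and satisfies the conclusion of Theorem \ref{main 3}.

Let $H$ satisfy \eqref{eq: same counts}. The case $\ell=2$ shows that $H$ is $d$-regular. Suppose that some vertex $v$ has a neighborhood $U$ in $H$ different from its neighborhood $W$ in $G$. By Lemma \ref{lem: filter} there are signs $\sigma_i(u)$ with $y_i(u)=\sigma_i(u)x_i(u)+O(\gamma)$. The eigenvalue equations of $G$ and $H$ at $v$ give
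\[
\sum_{u\in W}x_i(u)=\lambda_ix_i(v)=\sum_{u\in U}\sigma_i(v)\sigma_i(u)x_i(u)+O(\gamma),\qquad2\le i\le K.
\]
The pattern $(\sigma_i(v)\sigma_i(u))_{u\in U}$ takes at most $2^d$ values, so some pattern $(\sigma_u)_{u\in U}$ occurs for at least $k$ indices $i$. For these indices the vector
\[
\xi=\sum_{u\in W}\one_u-\sum_{u\in U}\sigma_u\one_u
\]
satisfies $\langle\xi,x_i\rangle=O(\gamma)$. Here $\one_u$ is the standard basis vector at $u$. But $\|\xi\|_1\le2d$, and $\xi$ is nonzero on $U\setminus W\neq\emptyset$. This contradicts Theorem \ref{main 3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main 2}]
Part (1) follows from \eqref{eq: moments} and Theorem \ref{main 1}.

For (2), write $\chi$ for the characteristic polynomial, and label $H$ so that $\chi_{H-v}=\chi_{G-v}$ for every $v$. Since $\chi_G'=\sum_v\chi_{G-v}$, the difference $\chi_H-\chi_G$ is constant. By Cramer's rule,
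\[
\sum_{\ell\ge0}\bigl((A^\ell)_{vv}-(B^\ell)_{vv}\bigr)t^{-\ell-1}=\frac{\chi_{G-v}(t)}{\chi_G(t)}-\frac{\chi_{H-v}(t)}{\chi_H(t)}=O(t^{-n-1})
\]
as $t\to\infty$. So the counts agree for $\ell\le n-1$, and Theorem \ref{main 1} applies.

For (3), let $K=2k+1$, where $k$ comes from Theorem \ref{main 3} with $s=2$. The eigenvalues $\lambda_2,\dots,\lambda_K$ are simple by (T4). If $u\ne v$ were cospectral, then $x_i(u)=\pm x_i(v)$ for $2\le i\le K$, and one of the vectors $\one_u\pm\one_v$ would be orthogonal to $k$ of these eigenvectors.
\end{proof}

\section{Sparse vectors and edge eigenvectors}\label{sec sparse}

In this section $\eps=b/100$.

\subsection{Auxiliary lemmas}

Let $M_\ell(u,v)$ be the number of non-backtracking walks of length $\ell$ from $u$ to $v$. In a graph with at most one cycle we have $M_\ell(u,v)\le3$. Indeed, at most one such walk avoids the edges of the cycle, and any other is determined by its direction around the cycle. In a $d$-regular graph,
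\[
M_0=I,\quad M_1=A,\quad M_2=A^2-dI,\quad M_{\ell+1}=AM_\ell-qM_{\ell-1}\quad(\ell\ge2).
\]
Hence, if every component of a $d$-regular graph has at most one cycle, then
\begin{equation}\label{eq: series}
\bigl(t^{-1}+qt-A\bigr)\,\frac t{1-t^2}\sum_{\ell\ge0}t^\ell M_\ell=I\qquad(0<|t|<1),
\end{equation}
with entrywise convergence. The value $t=m$ corresponds to $t^{-1}+qt=\lambda_*$. For a finite graph we accordingly define
\[
P=a\sum_{\ell=0}^Rm^\ell M_\ell,\qquad a=\frac m{1-m^2}.
\]

The first lemma compares $P$ with the resolvent after one pole has been removed.

\begin{lemma}\label{lem: resolvent}
Let $G$ be typical, $2\le i\le K$ and $|E-\lambda_i|\le n^{-3/4}$. Then every entry of
\[
\sum_{j\ne i}\frac{x_jx_j^{\mathsf T}}{E-\lambda_j}-P
\]
is $O(n^{-b})$.
\end{lemma}

\begin{proof}
Put $\eta=n^{-1/2}$ and $z=\lambda_*+\mathrm i\eta$. Write $z=t^{-1}+qt$ with $|t|<m$, so that $|t-m|\le C\sqrt\eta$. By (T1), each component of $\Gamma_{uv}$ has at most one cycle. The series in \eqref{eq: series} represents its resolvent for small $t$, and hence at $z$ by analytic continuation. For $\ell\le R$ the number $M_\ell(u,v)$ is the same in $G$ and in $\Gamma_{uv}$. Thus \eqref{eq: local law} gives
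\[
|(z-A)^{-1}_{uv}-P_{uv}|\le n^{-b}+Cm^R+C\sqrt\eta\le Cn^{-b}.
\]

Let $\kappa_j=\lambda_*-\lambda_j$. From (T3), by a dyadic decomposition for the second bound,
\begin{equation}\label{eq: counting}
\#\{j:\kappa_j\le2\eta\}\le Cn^{1/4},\qquad\sum_{\kappa_j>2\eta}\kappa_j^{-2}\le Cn^{5/4}.
\end{equation}
Consider $|(E-\lambda_j)^{-1}-(z-\lambda_j)^{-1}|$ for $j\ne i$. It is always at most $Cn^{0.67}$ by (T4), and it is at most $C\eta\kappa_j^{-2}$ when $\kappa_j>2\eta$. Also $|z-\lambda_i|^{-1}\le n^{1/2}$. By (T2), the entries of the sum in the statement therefore differ from those of $(z-A)^{-1}$ by at most
\[
Cn^{-1+2\eps}\bigl(n^{1/4+0.67}+n^{3/4}+n^{1/2}\bigr)\le n^{-b}.\qedhere
\]
\end{proof}

Next, changing a few edges hardly moves the largest eigenvalues. Objects attached to a second graph $\tilde G$ carry a tilde.

\begin{lemma}\label{lem: matching}
If $G$ and $\tilde G$ are typical and differ in at most $n^{1/50}$ edges, then $|\lambda_i-\tilde\lambda_i|\le n^{-3/4}$ for $i\le K$.
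\end{lemma}

\begin{proof}
Let $V=\tilde A-A$ and $2\le i\le K$. By (T2),
\[
|(\tilde\lambda_j-\lambda_i)\langle\tilde x_j,x_i\rangle|=|\langle\tilde x_j,Vx_i\rangle|\le Cn^{-1+1/50+2\eps}.
\]
If no $\tilde\lambda_j$ were within $n^{-3/4}$ of $\lambda_i$, then \eqref{eq: counting} for $\tilde G$ would give
\[
1=\sum_j\langle\tilde x_j,x_i\rangle^2\le Cn^{-2+1/25+4\eps}\bigl(n^{1/4+3/2}+n^{5/4}\bigr)=o(1).
\]
So some $\tilde\lambda_j$ is that close to $\lambda_i$, and the same holds with the two graphs exchanged.

We now use induction on $i$, starting from $\lambda_1=\tilde\lambda_1=d$. By symmetry assume $\lambda_i\ge\tilde\lambda_i$, and choose $j$ with $|\tilde\lambda_j-\lambda_i|\le n^{-3/4}$. If $j<i$, then $|\lambda_j-\lambda_i|\le2n^{-3/4}$ by the induction hypothesis, contrary to (T4). Hence $\tilde\lambda_j\le\tilde\lambda_i\le\lambda_i$, and the claim follows.
\end{proof}

The last lemma finds a part of the graph where $\xi$ can be influenced. For a directed edge $e$ and a vector $\phi$, let
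\begin{gather*}
\omega_\ell(\phi,e)=\sum_u\phi(u)\,\#\{\text{non-backtracking walks of length $\ell$ from $u$ with last step $e$}\},\\
\alpha(\phi,e)=\sum_{\ell=1}^Rm^\ell\omega_\ell(\phi,e).
\end{gather*}
Call $e$ \emph{free for $\phi$} if the non-backtracking walks of length at most $3R$ with first step $e$ have distinct endpoints, none of which is the tail of $e$ or lies in $\supp\phi$. These walks then form a tree, the \emph{branch} of $e$. We measure depth in the branch from the head of $e$.

\begin{lemma}\label{lem: outlet}
There is $C_s=C_s(d)$ with the following property. Let $n\ge C_s$, let $G$ satisfy {\rm(T1)}, and let $\xi\in\Z^n$ be nonzero with $\|\xi\|_1\le s$. Then there are an integer $0\le t\le C_s$, a real vector $\phi$ with $\|\phi\|_1\le C_s$ and $|\supp\phi|\le C_s$, and a directed edge $e$ such that
\[
\xi=(\lambda_*-A)^t\phi,\qquad e\text{ is free for }\phi,\qquad|\alpha(\phi,e)|\ge1/C_s.
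\]
\end{lemma}

We call such an edge $e$ an \emph{outlet} of $\xi$.

\begin{proof}
Suppose that $(G_\nu,\xi_\nu)$ is a counterexample with the constant $\nu$, for $\nu=1,2,\dots$. After passing to a subsequence, the labelled neighborhoods of $\supp\xi_\nu$ of each fixed radius stabilize. The limit is a $d$-regular graph $\Gamma$ with a nonzero vector $\xi$. It has at most $s$ components, each with at most one cycle.

Suppose that $\xi=(\lambda_*-A_\Gamma)^t\phi$ with $t\ge1$ and $\phi$ finitely supported. In a component where $\phi\ne0$, take a vertex of $\supp\phi$ farthest from the cycle, or from a fixed root if there is no cycle. This vertex has at least $q^{t-1}$ descendants at distance $t$. It is the only point of $\supp\phi$ within distance $t$ of any of them, so $\xi$ is nonzero at each of them. Thus $q^{t-1}\le s$. We may therefore choose a representation $\xi=(\lambda_*-A_\Gamma)^t\phi$ with $\phi$ finitely supported and $t\ge0$ maximal.

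By \eqref{eq: series}, the function $\psi=a\sum_{\ell\ge0}m^\ell M_\ell\phi$ solves $(\lambda_*-A_\Gamma)\psi=\phi$. By the maximality of $t$, it is not finitely supported. Outside a finite set, $\Gamma$ consists of finitely many trees disjoint from $\supp\phi$, each attached by a single edge $e_0$. At depth $h$ in such a tree,
\[
\psi=am^h\alpha_\infty(e_0),\qquad\text{where }\alpha_\infty(e_0)=\sum_{\ell\ge1}m^\ell\omega_\ell(\phi,e_0).
\]
So $\alpha_\infty(e_0)\ne0$ for one of these trees. Fix $h$ with $q^h>|\supp\phi|+2$. Each of the $q^h$ edges $e$ of this tree whose head has depth $h$ satisfies $\alpha_\infty(e)=m^h\alpha_\infty(e_0)$.

For large $\nu$, we transfer $\phi$ and these edges to $G_\nu$, where $\xi_\nu=(\lambda_*-A)^t\phi$. Since $|\omega_\ell|\le3\|\phi\|_1$ for $\ell\le R$, dominated convergence gives $\alpha(\phi,e)\to\alpha_\infty(e)\neq0$ for each of the $q^h$ edges.

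It remains to see that one of them is free. In the ball of radius $10R$ about the tail of $e_0$, contract $e_0$ and the vertices of depth less than $h$ to a point. The result has at most one cycle. So all but at most two of our $q^h$ edges are bridges of the ball leading to trees, and these trees are disjoint. At most $|\supp\phi|$ of the trees meet $\supp\phi$. Hence one of the edges is free for $\phi$, which is a contradiction for large $\nu$.
\end{proof}

\subsection{Switching}

We work in the configuration model. Each vertex has $d$ half-edges, $\pi$ is a uniformly random pairing of them, and $G$ is the resulting multigraph. The probability that $G$ is simple is bounded away from zero, and conditionally on this event $G$ has the law of $G_{n,d}$ \cite{BollobasConf}. Set
\[
D=C_s+1,\qquad k=\lceil5(s+2)/b\rceil.
\]

Fix a nonzero $\xi\in\Z^n$ with $\|\xi\|_1\le s$, a set $I\subset\{2,\dots,K\}$ of size $k$, and a half-edge $h_0$. Let $e$ be the directed edge whose tail carries $h_0$. Define the events
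\begin{align*}
\mathcal B&=\{G\text{ is typical and }|\langle\xi,x_i\rangle|\le n^{-D}\text{ for all }i\in I\},\\
\mathcal B_0&=\mathcal B\cap\{e\text{ is an outlet of }\xi\}.
\end{align*}

\begin{proposition}\label{prop: key}
For large $n$, uniformly in $\xi$, $I$ and $h_0$, we have $\PP(\mathcal B_0)\le8n^{-s-2}$.
\end{proposition}

\begin{proof}
Let $N=q^{r+1}$ be the largest power of $q$ not exceeding $n^{b/2}$. Then $r\to\infty$ and $r\le R/2$. We condition on the pairs forming $e$ and the branch of $e$ down to depth $r$. We may assume that they form a tree, since otherwise $\mathcal B_0$ fails. The vertices at depth $r$ carry $N$ half-edges $h_1,\dots,h_N$ that are still unpaired.

\medskip
\noindent\emph{Step 1: a measure-preserving action.}
Choose half-edges $h'=(h_1',\dots,h_N')$ uniformly, independently of each other and of $\pi$. Suppose that they are distinct, are not yet paired, and differ from $h_1,\dots,h_N$. For $T\subset\{1,\dots,N\}$, let $\pi^T$ be obtained from $\pi$ by exchanging $h_j$ and $h_j'$ for each $j\in T$. For all other $h'$, put $\pi^T=\pi$. For fixed $h'$ this is an action of $(\Z/2)^N$ that preserves the conditional law of $\pi$. The quantity
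\[
f(\pi,h')=2^{-N}\#\{T:\pi^T\in\mathcal B\}
\]
is constant on its orbits. Averaging over $T$, we get for every $\vartheta>0$
\begin{equation}\label{eq: orbit}
\PP(\pi\in\mathcal B,\ f\le\vartheta)=\EE\bigl[f\,\one_{\{f\le\vartheta\}}\bigr]\le\vartheta.
\end{equation}
Take $\vartheta=4n^{-s-2}$. We shall prove that
\begin{equation}\label{eq: goal}
\PP\bigl(f\le\vartheta\mid\pi\bigr)\ge1/2\qquad\text{for every }\pi\in\mathcal B_0.
\end{equation}
Together with \eqref{eq: orbit}, this gives $\PP(\mathcal B_0)\le2\vartheta$, as required.

From now on fix $\pi\in\mathcal B_0$, with $t$, $\phi$ and $\alpha=\alpha(\phi,e)$ as in Lemma \ref{lem: outlet}. Let $(u_j,u_j')$ and $(v_j,v_j')$ be the directed edges of $G$ whose tails carry $h_j$ and $h_j'$ respectively. Call $h'$ \emph{admissible} if
\begin{itemize}
\item the vertices $v_j$ are at distance more than $10R$ from each other, from $\supp\phi$ and from the tail of $e$; and
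\item the ball of radius $10R$ about each $v_j$ has no cycle.
\end{itemize}
By (T1), this fails with probability at most $CN(\sqrt n+Nq^{10R})/n=o(1)$. For admissible $h'$, the graph of $\pi^T$ arises from $G$ by replacing the edges $u_ju_j'$, $v_jv_j'$ with $u_jv_j'$, $u_j'v_j$ for each $j\in T$.

\medskip
\noindent\emph{Step 2: the effect of switching.}
Define vectors indexed by $I$:
\[
Z_j=\sqrt n\,\bigl(x_i(v_j')-m\,x_i(v_j)\bigr)_{i\in I},\qquad
Z_j^0=\sqrt n\,\bigl(x_i(u_j')-m\,x_i(u_j)\bigr)_{i\in I}.
\]
We claim that
\begin{equation}\label{eq: linear}
h'\text{ admissible and }\pi^T\in\mathcal B\quad\Longrightarrow\quad\Bigl|\sum_{j\in T}(Z_j-Z_j^0)\Bigr|\le1.
\end{equation}

Let $\tilde G$ be the graph of $\pi^T$, let $V=\tilde A-A$, and fix $i\in I$. The switched edges are at distance at least $r>t$ from $\supp\phi$, so $\xi=(\lambda_*-\tilde A)^t\phi$ as well. Both graphs lie in $\mathcal B$, and hence (T4) gives
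\begin{equation}\label{eq: small}
|\langle\phi,x_i\rangle|,\ |\langle\phi,\tilde x_i\rangle|\le n^{t-D}\le n^{-1}.
\end{equation}
Expanding $(\lambda_i-\tilde A)x_i=-Vx_i$ in the eigenbasis of $\tilde A$, we find
\[
x_i=\langle\tilde x_i,x_i\rangle\,\tilde x_i-\sum_{j\ne i}\frac{\tilde x_j\tilde x_j^{\mathsf T}}{\lambda_i-\tilde\lambda_j}\,Vx_i.
\]
By Lemma \ref{lem: matching}, we may apply Lemma \ref{lem: resolvent} to $\tilde G$ with $E=\lambda_i$. Pair the last identity with $\phi$, and use \eqref{eq: small} and the bound $\|Vx_i\|_1\le CNn^{-1/2+\eps}$. This yields
\begin{equation}\label{eq: pairing}
|\langle\tilde P\phi,Vx_i\rangle|\le CNn^{-1/2+\eps-b}.
\end{equation}

We now compute the left side. Consider a non-backtracking walk in $\tilde G$ of length at most $R$ starting in $\supp\phi$. Because $e$ is free and $h'$ is admissible, the first endpoint of a switched edge that the walk can reach is some $u_j$. It can do so only by passing through $e$ and descending the branch. Beyond $u_j$ it moves down a tree. That tree contains no endpoint of a switched edge, except for $v_j'$ when the new edge $u_jv_j'$ is taken. In particular, the numbers $\omega_\ell(\phi,e)$ with $\ell\le R$ are the same in $G$ and $\tilde G$, and for $j\in T$
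\begin{gather*}
(\tilde P\phi)(u_j)=am^r\alpha+O(m^R),\qquad(\tilde P\phi)(v_j')=am^{r+1}\alpha+O(m^R),\\
(\tilde P\phi)(u_j')=(\tilde P\phi)(v_j)=0.
\end{gather*}
The $j$th switch contributes $x_i(v_j')-x_i(u_j')$ to $Vx_i$ at $u_j$, and $x_i(u_j)-x_i(v_j)$ at $v_j'$. Therefore
\[
\sqrt n\,\langle\tilde P\phi,Vx_i\rangle=am^r\alpha\sum_{j\in T}(Z_j-Z_j^0)_i+O(Nn^{\eps-b}).
\]
Since $m^r\ge N^{-1/2}$ and $|\alpha|\ge1/C_s$, the estimate \eqref{eq: pairing} shows that each coordinate of the sum is $O(N^{3/2}n^{\eps-b})=o(1)$. This proves \eqref{eq: linear}.

\medskip
\noindent\emph{Step 3: anti-concentration.}
Given $\pi$, the vectors $Z_j^0$ are fixed. The vectors $Z_j$ are independent and identically distributed, because the $(v_j,v_j')$ are independent uniform directed edges of $G$. They have mean zero, since $x_i\perp\one$. By orthonormality and the eigenvalue equation, their covariance matrix is diagonal with entries
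\[
1+m^2-2m\lambda_i/d\ge(1-m)^2.
\]
By (T2), $|Z_1-Z_2|\le\rho:=4\sqrt k\,n^\eps$. Using $\cos y\le1-y^2/4$ for $|y|\le1$, we see that the characteristic function $\Phi$ of $Z_1$ satisfies
\[
|\Phi(\tau)|^2=\EE\cos\langle\tau,Z_1-Z_2\rangle\le1-\tfrac12(1-m)^2|\tau|^2\qquad(|\tau|\le1/\rho).
\]
Esseen's inequality \cite{Esseen} bounds the probability that a random vector in $\mathbb R^k$ lies in a given ball of radius $\rho$ by $C_k\rho^k$ times the integral of the modulus of its characteristic function over $|\tau|\le1/\rho$. For each $T$ with $|T|\ge N/3$, it gives
\[
\PP\Bigl(\Bigl|\sum_{j\in T}(Z_j-Z_j^0)\Bigr|\le1\Bigm|\pi\Bigr)\le C\rho^k\int_{|\tau|\le1/\rho}|\Phi(\tau)|^{|T|}\,d\tau\le C\bigl(n^\eps N^{-1/2}\bigr)^k.
\]
The sets with $|T|<N/3$ form a fraction at most $e^{-N/18}$ of all sets. Since $N\ge n^{b/2}/q$, we conclude from \eqref{eq: linear} that
\[
\EE\bigl[f\,\one_{\{h'\text{ admissible}\}}\bigm|\pi\bigr]\le Cn^{(\eps-b/4)k}+e^{-N/18}\le n^{-bk/5}\le\vartheta/4.
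\]
By Markov's inequality, $\PP(f>\vartheta\mid\pi)\le1/4+o(1)$. This establishes \eqref{eq: goal}.
\end{proof}

\subsection{Proof of Theorem \ref{main 3}}

The constants $k$ and $D$ depend only on $d$ and $s$. Suppose that $G$ is typical and that the conclusion of the theorem fails for some $\xi$. By Lemma \ref{lem: outlet}, $\xi$ has an outlet, so $\mathcal B_0$ occurs for some triple $(\xi,I,h_0)$. There are at most $(2n+1)^s\,2^K\,dn$ triples. By Proposition \ref{prop: key}, the union of these events has probability $O(1/n)$ in the configuration model, and hence also for $G_{n,d}$. Since $G_{n,d}$ is typical with high probability, the theorem follows.\qed

\begin{thebibliography}{IMM+26}

\bibitem[AFKV24]{AFKV} V. Arvind, F. Fuhlbr\"uck, J. K\"obler and O. Verbitsky, \emph{On a hierarchy of spectral invariants for graphs}, STACS 2024; arXiv:2310.04391.

\bibitem[BHY19]{BHY} R. Bauerschmidt, J. Huang and H.-T. Yau, \emph{Local Kesten--McKay law for random regular graphs}, Comm. Math. Phys. 369 (2019), 523--636.

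\bibitem[Bol80]{BollobasConf} B. Bollob\'as, \emph{A probabilistic proof of an asymptotic formula for the number of labelled regular graphs}, European J. Combin. 1 (1980), 311--316.

\bibitem[Bol82]{Bollobas} B. Bollob\'as, \emph{Distinguishing vertices of random graphs}, Ann. Discrete Math. 13 (1982), 33--50.

\bibitem[CRS97]{CRS} D. Cvetkovi\'c, P. Rowlinson and S. Simi\'c, \emph{Eigenspaces of Graphs}, Cambridge University Press, 1997.

\bibitem[vDH03]{vDH} E. R. van Dam and W. H. Haemers, \emph{Which graphs are determined by their spectrum?}, Linear Algebra Appl. 373 (2003), 241--272.

\bibitem[Ess66]{Esseen} C.-G. Esseen, \emph{On the Kolmogorov--Rogozin inequality for the concentration function}, Z. Wahrsch. Verw. Gebiete 5 (1966), 210--216.

\bibitem[FKVZ24]{FKVZ} F. Fuhlbr\"uck, J. K\"obler, O. Verbitsky and M. Zhukovskii, \emph{Gathering information about a graph by counting walks from a single vertex}, arXiv:2409.03690.

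\bibitem[F\"ur10]{Furer} M. F\"urer, \emph{On the power of combinatorial and spectral invariants}, Linear Algebra Appl. 432 (2010), 2373--2380.

\bibitem[GS17]{GS} C. Godsil and J. Smith, \emph{Strongly cospectral vertices}, arXiv:1709.07975.

\bibitem[HHY25]{HHY} Y. He, J. Huang and H.-T. Yau, \emph{Gaussian waves and edge eigenvectors of random regular graphs}, arXiv:2502.08897.

\bibitem[HMY24]{HMY} J. Huang, T. McKenzie and H.-T. Yau, \emph{Ramanujan property and edge universality of random regular graphs}, arXiv:2412.20263.

\bibitem[HY24]{HY} J. Huang and H.-T. Yau, \emph{Spectrum of random $d$-regular graphs up to the edge}, Comm. Pure Appl. Math. 77 (2024), 1635--1723.

\bibitem[IMM+26]{IMMPTZ} M. Isaev, T. Makai, B. McKay, P. Pra\l at, J. Tan and M. Zhukovskii, \emph{Canonical labelling of random regular graphs}, arXiv:2602.17567.

\bibitem[KWX24]{KWX} S.-L. Kong, E. L. Wyman and Y. Xi, \emph{Cospectral vertices, walk-regular planar graphs and the echolocation problem}, arXiv:2401.06022.

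\bibitem[LS10]{LS} E. Lubetzky and A. Sly, \emph{Cutoff phenomena for random walks on random regular graphs}, Duke Math. J. 153 (2010), 475--510.

\bibitem[Xia26]{Xiang} Z. Xiang, \emph{Almost all graphs are determined by their generalized spectrum}, arXiv:2610.11047.

\end{thebibliography}

\end{document}
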